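\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\F}{\mathcal{F}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\dist}{\mathrm{Dist}}
\newcommand{\forb}{\mathrm{Forb}}
\newcommand{\ed}{\mathrm{ed}}
\newcommand{\ent}{\mathrm{Ent}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\w}{\mathbf{w}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\arrows}{\mapsto_c}
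\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Edit distance: finite determination\\ and the rate of convergence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Balogh and Martin expressed the maximum edit distance of a graph of density $p$ from a hereditary property as an infimum over colored regularity graphs, with an error of $o(n^2)$. We determine exactly the densities at which each part of this formula can be sharpened for all hereditary properties.

Near $p\le 1/2$, the infimum can always be replaced by a minimum over a finite set if and only if $(1-2p)/p$ is not a limit point of spectral radii of graphs. In particular, a finiteness conjecture of Martin holds on $(1/4,3/4)$. The error is always $O(n^{2-c})$ at these same densities, and also at $1/4$ and $3/4$. At every other density in $(0,1)$, convergence can be arbitrarily slow.

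For properties with finitely many forbidden induced subgraphs, we obtain an error of $O(n^{2-c})$ at every density. We also show that Martin's conjecture can fail when only one graph is forbidden.
\end{abstract}

\section{Introduction}
Graphs are simple, and finite unless stated otherwise. An independent set is called a \textbf{coclique}, and $E_t$ is the edgeless graph on $t$ vertices. We write $\omega(B)$ for the clique number of a graph $B$ and $\rho(B)$ for its \textbf{spectral radius}, the largest eigenvalue of its adjacency matrix $\mathbf{A}_B$. Subgraphs need not be induced.

\subsection{Background}
The following notion was studied by Axenovich, K\'ezdy and Martin~\cite{AKM} and by Alon and Stav~\cite{AS}.

\begin{definition}
For a class of graphs $\HH$, the \textbf{edit distance} $\dist(G,\HH)$ is the least number of edge additions and deletions that turn $G$ into a member of $\HH$. Its maximum over all $n$-vertex graphs is $\dist(n,\HH)$. Its maximum over those with $\lfloor p\binom n2\rfloor$ edges is $\dist(n,p,\HH)$.
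\end{definition}

A property is \textbf{hereditary} if it is closed under isomorphism and under taking induced subgraphs. Equivalently, it is the class $\forb(\F)$ of graphs with no induced subgraph in some family $\F$. We always assume that $\HH$ contains graphs of every order and is not the class of all graphs. The uniformly random graph with $n$ vertices and $\lfloor p\binom n2\rfloor$ edges is denoted $G(n,p\binom n2)$.

\subsection{Colored regularity graphs}
\begin{definition}
A \textbf{colored regularity graph (CRG)} is a complete graph whose vertices are white or black and whose edges are white, gray or black. For a graph $F$ and a CRG $K$, we write $F\arrows K$ if there is a map $V(F)\to V(K)$ that sends each edge to a black vertex or to a black or gray edge, and each nonedge to a white vertex or to a white or gray edge. The set $\K(\HH)$ consists of the CRGs $K$ such that $F\arrows K$ implies $F\in\HH$.
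\end{definition}

Let $\M_K(p)$ be the symmetric matrix indexed by $V(K)$ with entry $p$ for each white vertex or edge, $1-p$ for each black vertex or edge, and $0$ for each gray edge. Put
$$ f_K(p)=\frac{\one^T\M_K(p)\one}{|V(K)|^2},\qquad
g_K(p)=\min\left\{\uu^T\M_K(p)\uu:\ \uu\ge\mathbf 0,\ \one^T\uu=1\right\}. $$

\subsection{Previous results}
Alon and Stav~\cite{AS} proved that a random graph of a suitable density is asymptotically furthest from $\HH$. The main theorem of~\cite{BM} identifies the distance at every density.

\begin{theorem}[Balogh and Martin~\cite{BM}]\label{thm:BM}
For a hereditary property $\HH$ and $p\in[0,1]$,
$$ \ed_\HH(p):=\inf_{K\in\K(\HH)}f_K(p)=\inf_{K\in\K(\HH)}g_K(p). $$
This function is continuous and concave. For $p\in(0,1)$,
$$ \dist(n,p,\HH)=\ed_\HH(p)\binom n2+o(n^2), $$
and $G(n,p\binom n2)$ attains this value asymptotically with probability tending to $1$. Moreover, $\dist(n,\HH)/\binom n2$ tends to $d^*(\HH):=\max_p\ed_\HH(p)$.
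\end{theorem}

\subsubsection{The infimum}
Marchant and Thomason~\cite{MT} showed that the infimum of $g_K(p)$ is attained at each $p$. Balogh and Martin asked whether, for $\forb(H)$, it suffices to use CRGs whose order is bounded in terms of $H$.

\begin{definition}[\cite{CMM}]
A point $p_0$ is \textbf{regular} for $\HH$ if there is a finite set $\K'\subseteq\K(\HH)$ such that $\ed_\HH(p)=\min_{K\in\K'}g_K(p)$ for all $p$ in a neighborhood of $p_0$. Otherwise $p_0$ is an \textbf{accumulation point} of $\HH$.
\end{definition}

Martin~\cite[Conjecture 1]{Msurvey} conjectured that every point of $(0,1)$ is regular for every $\HH$. Martin and Riasanovsky~\cite{MR} proved this on $(1-\varphi^{-1},\varphi^{-1})\approx(0.382,0.618)$, where $\varphi$ is the golden ratio. Cox, Martin and McGinnis~\cite{CMM} disproved the conjecture by showing that $1/4$ is an accumulation point of $\forb(\{K_{1,4},C_5,C_6,\ldots\})$. They also showed that $\forb(K_{t,t})$ has no accumulation point in $(0,1]$, and that $0$ is an accumulation point of $\forb(K_{3,3})$.

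\subsubsection{The error term}
The lower bound in Theorem~\ref{thm:BM} comes from a strong form of the Regularity Lemma, which gives no polynomial rate. Errors of the form $n^{2-c}$ are known in two related problems. Alon, Balogh, Bollob\'as and Morris~\cite{ABBM} obtained one for the logarithm of the number of $n$-vertex graphs in a hereditary property. Clifton, Liu, Mattos and Zheng~\cite{CLMZ}, and independently Fox, Nenadov and Pham~\cite{FNP}, obtained one for the largest subgraph of $G(n,p)$ in a hereditary property that omits a bipartite graph.

\section{Results}
\subsection{The exceptional set}
For $m\ge1$, let $\beta_m$ be the largest root of $x^{m+1}=1+x+\cdots+x^{m-1}$, and put $\alpha_m=\beta_m^{1/2}+\beta_m^{-1/2}$. Then $2=\alpha_1<\alpha_2<\cdots$, and $\alpha_m\to\sqrt{2+\sqrt5}$. By theorems of Hoffman~\cite{Hoffman} and Shearer~\cite{Shearer}, the set of limit points of spectral radii of graphs is
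$$ \Lambda=\{\alpha_1,\alpha_2,\ldots\}\cup\Big[\sqrt{2+\sqrt5},\infty\Big). $$
Define
$$ \theta(p)=\frac{|1-2p|}{\min\{p,1-p\}},\qquad \Sigma=\{p\in(0,1):\theta(p)\in\Lambda\}. $$
The set $\Sigma$ is symmetric about $1/2$. Its lower half consists of the interval $(0,0.2464\ldots]$ and the points $1/(2+\alpha_m)$. These points begin $1/4,\ 0.2487\ldots$ and decrease to the right endpoint of that interval.

\subsection{Finitely many CRGs}
Our first theorem finds all possible accumulation points in $(0,1)$.

\begin{theorem}\label{thm:finite}
A point $p_0\in(0,1)$ is regular for every hereditary property if and only if $p_0\notin\Sigma$.
\end{theorem}

In particular, Martin's conjecture holds on $(1/4,3/4)$, and on no larger interval containing $1/2$.

\begin{corollary}
Let $\HH$ be hereditary and let $I$ be a closed interval in $(0,1)\setminus\Sigma$. Then finitely many CRGs determine $\ed_\HH$ on $I$, and $I$ splits into finitely many intervals on each of which $\ed_\HH$ is a rational function.
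\end{corollary}

\begin{proof}
The first assertion follows from compactness. Each value $g_K(p)$ equals $1/(\one^T\M_{K'}(p)^{-1}\one)$ for some sub-CRG $K'$ of $K$, by~\cite{BM} or Lemma~\ref{lem:core} below. So at each point of $I$ the continuous function $\ed_\HH$ agrees with one of finitely many rational functions. Distinct rational functions agree at only finitely many points.
\end{proof}

\subsection{The rate of convergence}
We say that $\HH$ has \textbf{exponent $c$ at $p$} if
$$ \dist(n,p,\HH)=\ed_\HH(p)\binom n2+O(n^{2-c}) $$
and, with probability tending to $1$, the same estimate holds for the distances of $G(n,p)$ and $G(n,p\binom n2)$ from $\HH$.

\begin{theorem}\label{thm:rate}
\leavevmode
\begin{enumerate}
\item[(a)] If every graph in $\F$ has at most $h\ge2$ vertices, then $\forb(\F)$ has exponent $(8h)^{-h-2}$ at every $p\in[0,1]$. The implied constant depends only on $h$.
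\item[(b)] If $p\in(0,1)\setminus\Sigma$ or $p\in\{1/4,3/4\}$, then every hereditary property has a positive exponent at $p$.
\item[(c)] If $p\in\Sigma\setminus\{1/4,3/4\}$, then for every function $\varepsilon(n)\to0$ there is a hereditary property $\HH$ such that
$$ \dist(n,p,\HH)\le\big(\ed_\HH(p)-\varepsilon(n)\big)\binom n2\quad\text{for infinitely many }n. $$
\end{enumerate}
\end{theorem}

It follows that $\dist(n,\HH)=d^*(\HH)\binom n2+O(n^{2-c})$ for some $c>0$ whenever $\HH$ has finitely many forbidden graphs, and also whenever $\ed_\HH$ attains its maximum in $[1/4,3/4]$. The proof uses no regularity lemma.

\subsection{One forbidden graph}
Theorem~\ref{thm:rate}(a) shows that a finite forbidden family removes the obstruction to a polynomial rate. It does not remove accumulation points.

\begin{theorem}\label{thm:principal}
There is a graph $H$ such that $1/8$ is an accumulation point of $\forb(H)$.
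\end{theorem}

\section{Basic tools}
Complementing graphs and exchanging black with white replaces $p$ by $1-p$. So, except in the proof of Theorem~\ref{thm:rate}(a), we work with $0<p\le1/2$, where $\theta(p)=(1-2p)/p$.

\subsection{Cores}
A \textbf{sub-CRG} is obtained by deleting vertices. A CRG $K$ is \textbf{$p$-core} if $g_{K'}(p)>g_K(p)$ for every proper sub-CRG $K'$. Every CRG has a $p$-core sub-CRG with the same value of $g$ at $p$, and $\K(\HH)$ is closed under taking sub-CRGs.

For $a\ge0$ and a graph $B$, possibly with no vertices, let $K[a,B]$ be the CRG with $a$ white vertices and with black vertex set $V(B)$, in which the nonedges of $B$ are white and all other edges are gray. Write $K[B]=K[0,B]$. With $\theta=\theta(p)$, every real vector $\uu$ satisfies
\begin{equation}\label{eq:form}
\uu^T\M_{K[B]}(p)\uu=p\left((\one^T\uu)^2+\theta\|\uu\|^2-\uu^T\mathbf A_B\uu\right).
\end{equation}
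Since $\mathbf A_B$ has a nonnegative eigenvector for $\rho(B)$, it follows that
\begin{equation}\label{eq:sign}
g_{K[B]}(p)-p\quad\text{has the same sign as}\quad\theta-\rho(B).
\end{equation}
Optimizing the weights of the white vertices gives
\begin{equation}\label{eq:join}
\frac{p}{g_{K[a,B]}(p)}=a+\frac{p}{g_{K[B]}(p)}\le a+\omega(B),
\end{equation}
where the terms involving $B$ are $0$ if $B$ has no vertices. The inequality follows from~\eqref{eq:form} and the Motzkin--Straus theorem~\cite{MS}, which says that $\uu^T\mathbf A_B\uu\le1-1/\omega(B)$ for probability vectors $\uu$. It is strict if $p<1/2$ and $B$ has a vertex.

The next lemma is known; see~\cite{Sid,MT,MR}.

\begin{lemma}\label{lem:core}
Let $0<p\le 1/2$ and let $K$ be $p$-core. Then $K$ has the form $K[a,B]$, the matrix $\N=\M_K(p)/p$ is positive definite, and there is a positive vector $\x$ with $\N\x=\one$ and $\one^T\x=p/g_K(p)$.
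\end{lemma}

\begin{proof}
The first assertion is~\cite[Lemma 3.23]{MT}. An optimal vector $\uu$ is positive, so $\M_K(p)\uu=g_K(p)\one$, and we take $\x=p\uu/g_K(p)$. Suppose that $\y\ne\mathbf0$, $\one^T\y=0$ and $\y^T\N\y\le0$. Moving from $\uu$ in the direction $\y$ until a coordinate vanishes then gives an optimal vector of smaller support, which is impossible. Finally, $\x^T\N\y=0$ whenever $\one^T\y=0$, and $\x^T\N\x>0$. Hence $\N$ is positive definite.
\end{proof}

We also recall the upper bound from~\cite{BM}. If every $n$-vertex graph $F$ with $F\arrows K$ lies in $\HH$, then for every $p\in[0,1]$,
\begin{equation}\label{eq:upper}
\dist(n,p,\HH)\le g_K(p)\binom n2+1.
\end{equation}
To see this, assign the vertices of a graph independently to $V(K)$ according to an optimal $\uu$, and edit as the colors prescribe. For a graph of density $p'$, the expected number of changes is $\uu^T\M_K(p')\uu\binom n2$. Here $|p'-p|\le1/\binom n2$.

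\subsection{Spectral radii}
Call a graph \textbf{$\theta$-minimal} if its spectral radius exceeds $\theta$ and that of every proper subgraph is at most $\theta$. We use the following published results.

\begin{theorem}\label{thm:spec}
\leavevmode
\begin{enumerate}
\item[(a)] \textup{(Hoffman~\cite{Hoffman}, Shearer~\cite{Shearer})} The set of limit points of spectral radii of graphs is $\Lambda$. Each point of $\Lambda$ is the limit of a strictly increasing sequence of spectral radii.
\item[(b)] \textup{(Jiang and Polyanskii~\cite{JP})} For $\theta\ge0$, there are finitely many $\theta$-minimal graphs if and only if $\theta\notin\Lambda\setminus\{2\}$.
\end{enumerate}
\end{theorem}

Part (b) is Theorem 1 of~\cite{JP}, which is phrased in terms of forbidden subgraphs; the forbidden subgraphs given there are connected.

\subsection{Detecting a gray subgraph}
\begin{lemma}\label{lem:generic}
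Let $\Delta\ge0$ be an integer.
\begin{enumerate}
\item[(a)] If $B'$ has maximum degree at most $\Delta$, then $K_{1,\Delta+2}\not\arrows K[B']$. If $a\ge1$ and $K[a,B]$ has at least two vertices, then $K_{1,\Delta+2}\arrows K[a,B]$.
\item[(b)] For every graph $B$ with at least one vertex, there are arbitrarily large graphs $F_B$, each having an edge, with the following properties. First, $F_B\arrows K[B]$. Second, if $F_B\arrows K[B']$ and $B'$ has maximum degree at most $\Delta$, then $B'$ contains a copy of $B$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) In $K[B']$, the leaves would need distinct images in the closed neighborhood of the image of the center. In $K[a,B]$, send the leaves to a white vertex and the center to any other vertex.

(b) For large $M$, there is a bipartite graph with parts of size $M$ that has both an edge and a nonedge between any two sets of at least $M/(\Delta+1)$ vertices in opposite parts. A random bipartite graph will do, since $2\cdot4^M2^{-M^2/(\Delta+1)^2}<1$. Replace each $v\in V(B)$ by a clique $V_v$ of size $M$. Place this bipartite graph between $V_u$ and $V_v$ when $uv\in E(B)$, and no edges otherwise. The resulting graph $F_B$ satisfies $F_B\arrows K[B]$.

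If $F_B\arrows K[B']$, then $V_v$ is mapped into a clique of $B'$. So at least $M/(\Delta+1)$ of its vertices have a common image $\phi(v)$. The nonedges between these sets show that $\phi$ is injective. The edges between them show that $\phi(u)\phi(v)\in E(B')$ whenever $uv\in E(B)$.
\end{proof}

\subsection{The structure of large cores}
The next lemma says that a large core consists of a bounded set together with boundedly many almost white cliques. Testing a Gram matrix against a large clique is a technique from the study of equiangular lines~\cite{BDKS,JP}. Eigenvalues were applied to cores in~\cite{MR}, and a structural result on the CRGs that occur at accumulation points appears in~\cite{CMM}. The point here is to combine positive definiteness with the equation $\N\x=\one$.

\begin{lemma}\label{lem:structure}
Let $p_n\in(0,1/2]$ tend to $p_0>0$. Let $K_n$ be a $p_n$-core CRG with no gray clique of order $h$, where $h$ is fixed. After passing to a subsequence, there are constants $r,D\ge0$, disjoint sets $Q_1,\ldots,Q_r$ of black vertices of $K_n$, and subsets $C_i\subseteq Q_i$ such that:
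\begin{enumerate}
\item[(i)] The set $R=V(K_n)\setminus\bigcup_iQ_i$ has bounded size.
\item[(ii)] All edges in $C_i$ are white, and $|C_i|\to\infty$. Each vertex of $Q_i$ has at most $D$ gray neighbors in $C_i$, and each vertex outside $Q_i$ has at most $D$ white neighbors in $C_i$.
\item[(iii)] If $B$ is a fixed graph with $\rho(B)>\theta(p_0)$, then for large $n$ the gray graph on $Q_i$ contains no copy of $B$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\theta_n=\theta(p_n)$ and $D=2(1+\sup_n\theta_n)^2$. Take $\N$ and $\x$ from Lemma~\ref{lem:core}, and choose vectors $\e_v$, for $v\in V(K_n)$, with Gram matrix $\N$. For $u\neq v$, the inner product $\ip{\e_u}{\e_v}$ is $1$ if $uv$ is white and $0$ if it is gray. Also $\|\e_v\|^2$ is $1$ or $1+\theta_n$ according as $v$ is white or black. For a set $S$, put
$$ x(S)=\sum_{v\in S}x_v,\qquad \z_S=\sum_{v\in S}x_v\e_v, $$
and let $\z=\z_{V(K_n)}$. Then $\ip{\z}{\e_v}=1$ for all $v$, and $x(V(K_n))\le h-1$ by~\eqref{eq:join}.

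\medskip\noindent\emph{One white clique.}
Let $C$ be a set of $m$ vertices with only white edges, where $m\to\infty$. Its vertices are black. Suppose that $v\notin C$ has $j$ white neighbors in $C$, and put
$$ \mu=\frac{j(m-j)}m,\qquad \y=\sum_{u\in C}\Big(N_{uv}-\frac jm\Big)\e_u. $$
The coefficients of $\y$ sum to zero, so $\|\y\|^2=\theta_n\mu$. Also $\ip{\y}{\e_v}=\mu$. The Cauchy--Schwarz inequality gives $\mu\le\theta_n(1+\theta_n)$, and hence $\min\{j,m-j\}\le2\mu\le D$.

Let $Q\supseteq C$ be the set of vertices with at most $D$ gray neighbors in $C$. Then (ii) holds for $C$ and $Q$. For large $n$, every vertex of $Q$ meets a white edge and so is black. The vector $\w=\frac1m\sum_{u\in C}\e_u$ has $\|\w\|^2=1+o(1)$ and satisfies, uniformly in $v$,
\begin{equation}\label{eq:w}
\ip{\e_v}{\w}=\begin{cases}1+o(1),&v\in Q,\\ o(1),&v\notin Q.\end{cases}
\end{equation}
Therefore $1=\ip{\z}{\w}=x(Q)+o(1)$ and $\ip{\z_Q}{\w}=1+o(1)$. All entries of $\N$ and $\x$ are nonnegative, so $\|\z_Q\|^2\le\ip{\z_Q}{\z}=x(Q)$. Expanding $\|\z_Q-\w\|^2$, we obtain
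\begin{equation}\label{eq:z}
x(Q)=1+o(1),\qquad\|\z_Q-\w\|=o(1).
\end{equation}

Suppose that the gray graph on $Q$ contains a fixed graph $B$ for infinitely many $n$. Let $\y$ be a nonnegative eigenvector for $\rho(B)$ with sum $1$, placed on this copy of $B$. By~\eqref{eq:w}, Cauchy--Schwarz and~\eqref{eq:form},
$$ 1-o(1)\le\Big\|\sum_vy_v\e_v\Big\|^2\le1+\big(\theta_n-\rho(B)\big)\|\y\|^2. $$
Thus $\rho(B)\le\theta(p_0)$, which proves (iii) for $Q$.

\medskip\noindent\emph{Two white cliques.}
Let $C'$ be another white clique with $|C'|\to\infty$, disjoint from $Q$, and define $Q'$ and $\w'$ in the same way. We claim that $Q\cap Q'=\emptyset$ for large $n$. By~\eqref{eq:w} we have $\ip{\w}{\w'}=o(1)$. So, by nonnegativity and~\eqref{eq:z},
$$ \|\z_{Q\cap Q'}\|^2\le\ip{\z_Q}{\z_{Q'}}=o(1). $$
A vertex $v\in Q\cap Q'$ would therefore satisfy
$$ 1=\ip{\e_v}{\z}\ge\ip{\e_v}{\z_Q+\z_{Q'}-\z_{Q\cap Q'}}=2-o(1), $$
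which proves the claim.

\medskip\noindent\emph{Choosing the cliques.}
Suppose that $Q_1,\ldots,Q_i$ have been chosen and that the number of remaining vertices is unbounded. Pass to a subsequence on which it tends to infinity. By Ramsey's theorem, the remaining vertices contain a white clique $C_{i+1}$ whose order tends to infinity. This defines $Q_{i+1}$, which is disjoint from the earlier sets. Each $x(Q_i)$ tends to $1$, so the process stops after at most $h-1$ steps. Then (i) holds.
\end{proof}

\section{Proof of Theorem~\ref{thm:finite}}
There are three steps:
\begin{enumerate}
\item[A.] Replace a sequence of cores by a single CRG.
\item[B.] Deduce that points outside $\Sigma$ are regular.
\item[C.] Realize each point of $\Sigma$ as an accumulation point.
\end{enumerate}

\subsubsection*{A: Replacing a sequence of cores.}
Let $\HH_n$ be the class of graphs all of whose induced subgraphs on at most $n$ vertices lie in $\HH$. Then $\HH_n\supseteq\HH$, and $\HH_n$ has finitely many forbidden graphs. We prove slightly more than is needed here, for use in Section~\ref{sec:rate}.

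\begin{proposition}\label{prop:replace}
Let $p_n\in(0,1/2]$ tend to $p_0>0$. Assume either that $p_0\notin\Sigma$ or that $p_n=1/4$ for all $n$. If $K_n\in\K(\HH_n)$ for each $n$, then there is a CRG $K\in\K(\HH)$ such that $g_K(p_n)\le g_{K_n}(p_n)$ for infinitely many $n$.
\end{proposition}

\begin{proof}
We may assume that $K_n$ is $p_n$-core. Some graph, say on $h$ vertices, lies outside $\HH$. So for $n\ge h$, the CRG $K_n$ has no gray clique of order $h$. Apply Lemma~\ref{lem:structure}. Let $B_i$ be the gray graph on $Q_i$, and write $\theta_n=\theta(p_n)$ and $\theta_0=\theta(p_0)$. There are finitely many $\theta_0$-minimal graphs by Theorem~\ref{thm:spec}(b), so (iii) gives $\rho(B_i)\le\theta_0$ for large $n$.

Let $S_i$ be the union of the vertex sets of those components of $B_i$ whose spectral radius exceeds $\theta_n$. We claim that $|S_i|$ is bounded. If $\theta_n\ge\theta_0$, then $S_i$ is empty. Otherwise $\theta_0>0$ and $\theta_0\notin\Lambda$. Choose $\theta'\in(0,\theta_0)\setminus\Lambda$ so that no spectral radius lies in $[\theta',\theta_0)$. For large $n$, every component in $S_i$ has spectral radius exactly $\theta_0$. Its proper subgraphs have smaller spectral radius, so it is $\theta'$-minimal. By Theorem~\ref{thm:spec}(b), its order is bounded.

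Moreover, there is at most one such component. If there were two, take their positive eigenvectors with sum $1$, and let $\y$ be the difference. Then~\eqref{eq:form} would give $\y^T\N\y=(\theta_n-\theta_0)\|\y\|^2<0$, contrary to Lemma~\ref{lem:core}. This proves the claim.

Form $K$ from the sub-CRG of $K_n$ on $V_0=R\cup S_1\cup\cdots\cup S_r$ by adding white vertices $w_1,\ldots,w_r$. The edges from $w_i$ to $S_i$ are white, and all other new edges are gray. The order of $K$ is bounded, so on a subsequence $K$ does not depend on $n$.

Take an optimal vector $\uu$ for $K_n$, and move all the weight of $T_i=Q_i\setminus S_i$ to $w_i$. Since $\rho(B_i[T_i])\le\theta_n$, equation~\eqref{eq:form} shows that the terms inside $T_i$ contributed at least $p_n(\sum_{v\in T_i}u_v)^2$. This is exactly the contribution of $w_i$. The terms between $T_i$ and $S_i$ are unchanged, since all those edges are white. All other terms involving $T_i$ become zero. Hence $g_K(p_n)\le g_{K_n}(p_n)$.

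It remains to show that $K\in\K(\HH)$. Let $F\arrows K$. For large $n$, choose successively sets $U_i\subseteq C_i\setminus V_0$ of size $|V(F)|$ such that the edges from $U_i$ to $S_i$ are white and the edges from $U_i$ to $V_0\setminus S_i$ and to the earlier $U_j$ are gray. This is possible by (ii): each of the boundedly many vertices concerned excludes at most $D+1$ vertices of $C_i$. The vertices of $F$ sent to $w_i$ form a coclique, and we send them injectively to $U_i$ instead. This gives $F\arrows K_n$, so $F\in\HH_n$. Taking $n\ge|V(F)|$, we get $F\in\HH$.
\end{proof}

\subsubsection*{B: Regularity outside $\Sigma$.}
Suppose that $p_0\notin\Sigma$ is an accumulation point of $\HH$. There are finitely many CRGs of order at most $n$. So we can find $p_n\to p_0$ and $K_n\in\K(\HH)$ such that $g_{K_n}(p_n)<g_K(p_n)$ for every $K\in\K(\HH)$ of order at most $n$. After passing to a subsequence, and complementing if necessary, we have $p_n\le1/2$. Since $\K(\HH)\subseteq\K(\HH_n)$, this contradicts Proposition~\ref{prop:replace}.

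\subsubsection*{C: Accumulation in $\Sigma$.}
The following criterion abstracts the argument given for $p_0=1/4$ in~\cite{CMM}.

\begin{lemma}\label{lem:criterion}
Let $0<p_0<1/2$ and let $r\ge0$ be an integer. Suppose that
\begin{enumerate}
\item[(i)] $\K(\HH)$ contains CRGs $K[r,B_n]$ with $\rho(B_n)\to\theta(p_0)$;
\item[(ii)] every $K[a,B]\in\K(\HH)$ other than $K[r+1,\emptyset]$ has $g_{K[a,B]}(p_0)>p_0/(r+1)$.
\end{enumerate}
Then $p_0$ is an accumulation point of $\HH$.
\end{lemma}

\begin{proof}
For $p_0<p<1/2$ we have $\theta(p)<\theta(p_0)$. So (i), \eqref{eq:sign} and~\eqref{eq:join} give $\ed_\HH(p)<p/(r+1)$.

Let $\K'\subseteq\K(\HH)$ be finite. Its members have finitely many sub-CRGs of the form $K[a,B]$. By (ii) and continuity, there is a neighborhood of $p_0$ on which all of these have value at least $p/(r+1)$. Here we use that $K[r+1,\emptyset]$ has value exactly $p/(r+1)$. By Lemma~\ref{lem:core}, $\min_{K\in\K'}g_K(p)\ge p/(r+1)$ on this neighborhood.
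\end{proof}

Let $p_0\in\Sigma$ with $p_0<1/2$, and put $\theta_0=\theta(p_0)$. Let $\HH$ consist of the graphs $F$ such that $F\arrows K[B']$ for some $B'$ with $\rho(B')<\theta_0$. Each such $B'$ has maximum degree at most $\Delta=\lfloor\theta_0^2\rfloor$. Condition (i) holds with $r=0$ by Theorem~\ref{thm:spec}(a).

Suppose that $K[a,B]\in\K(\HH)$ is not a single white vertex. Lemma~\ref{lem:generic}(a) gives $a=0$. Then $F_B\in\HH$, so Lemma~\ref{lem:generic}(b) gives $\rho(B)<\theta_0$. Condition (ii) now follows from~\eqref{eq:sign}, and Theorem~\ref{thm:finite} is proved. \hfill$\Box$

\section{Proof of Theorem~\ref{thm:rate}}\label{sec:rate}
There are four steps:
\begin{enumerate}
\item[A.] Prove a weighted Erd\H{o}s--Stone theorem with a polynomial error.
\item[B.] Apply it to a nearest member of $\HH$, proving (a).
\item[C.] Reduce (b) to (a).
\item[D.] Construct the properties in (c).
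\end{enumerate}
In steps A and B, $\HH=\forb(\F)$ and $h$ are as in (a), $p\in[0,1]$ is arbitrary, and $\gamma=(8h)^{-h-1}$. Implied constants depend only on $h$.

\subsubsection*{A: A weighted Erd\H{o}s--Stone theorem.}
Color the edges of a complete graph white, gray and black, and give these colors the weights $p$, $0$ and $1-p$, respectively. A graph $F$ \textbf{fits} the coloring if some injection sends its edges to nonwhite edges and its nonedges to nonblack edges. The proof below uses dependent random choice; see~\cite{FS}.

\begin{lemma}\label{lem:ES}
Let $m$ be sufficiently large in terms of $h$. If no member of $\F$ fits a given coloring of $K_m$, then its average edge weight is at least $\ed_\HH(p)-m^{-\gamma}$.
\end{lemma}

\begin{proof}
Put $\epsilon=m^{-\gamma}$ and suppose that the average weight is less than $\ed_\HH(p)-\epsilon$.

We first color the vertex set $V$. Take a maximal family of disjoint sets of size $\lceil\sqrt m\rceil$, in each of which every $h$-subset spans a white edge. Color their vertices white and all others black. Call an $h$-set \textbf{good} if either its vertices are black and it spans no white edge, or its vertices and edges are all white. Then
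\begin{equation}\label{eq:good}
\text{any $m^{2/3}$ or more vertices of the same color contain a good $h$-set.}
\end{equation}
For black vertices, this follows from maximality. For white vertices, at least $m^{1/6}$ of them lie in one member of the family, and Ramsey's theorem applies.

We now have a CRG on $V$. Let $k=\lceil4/\epsilon\rceil$ and let $L$ be a random sub-CRG of order $k$. Then $\E f_L(p)<\ed_\HH(p)-3\epsilon/4$. By Markov's inequality, $f_L(p)<\ed_\HH(p)$ with probability at least $3\epsilon/4$. In that event $L\notin\K(\HH)$, so a member of $\F$ maps into some $h$ vertices of $L$. Hence the proportion of $h$-subsets of $V$ that induce a CRG outside $\K(\HH)$ is at least $\frac{3\epsilon}{4}\binom kh^{-1}=\Omega(\epsilon^{h+1})$.

Consequently there is a CRG $J\notin\K(\HH)$ on $\{1,\ldots,h\}$ and a set $\TT_0$ of at least $\epsilon^{h+2}m^h$ tuples $(v_1,\ldots,v_h)$ of distinct vertices, each of which induces $J$ under $i\mapsto v_i$. Put $\delta_i=\epsilon^{(h+2)(8h)^i}$. The choice of $\gamma$ ensures that $\delta_i\ge m^{-1/8}$ for $i\le h-1$.

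For $i\le h-1$, we construct good sets $A_1,\ldots,A_i$ and a set $\TT_i\subseteq V^{h-i}$ with
$$ |\TT_i|\ge\delta_im^{h-i},\qquad A_1\times\cdots\times A_i\times\TT_i\subseteq\TT_0. $$
Suppose this has been done for some $i\le h-2$. Regard $\TT_i$ as a bipartite graph between $V$ and $V^{h-i-1}$. Choose an integer $t\ge1$ with $m^{-1/4}\le\delta_i^t\le m^{-1/8}$. Let $U\subseteq V$ be the common neighborhood of $t$ independent uniform elements of $V^{h-i-1}$. By convexity, $\E|U|\ge\delta_i^tm\ge m^{3/4}$.

The expected number of $h$-subsets of $U$ with fewer than $\delta_{i+1}m^{h-i-1}$ common neighbors is at most $m^h\delta_i^{8ht}\le1$. Delete a vertex from each such subset. For some outcome, at least $m^{3/4}-1$ vertices remain. They all have the color of vertex $i+1$ of $J$, so by~\eqref{eq:good} they contain a good set $A_{i+1}$. Let $\TT_{i+1}$ be its common neighborhood.

Finally, $|\TT_{h-1}|\ge m^{7/8}$, so $\TT_{h-1}$ contains a good set $A_h$. Now $A_1\times\cdots\times A_h\subseteq\TT_0$. Thus the sets $A_i$ are disjoint, the vertices of $A_i$ have the color of $i$ in $J$, and the edges between $A_i$ and $A_j$ have the color of $ij$. Take $F\in\F$ with $F\arrows J$, and send the vertices mapped to $i$ injectively into $A_i$. This shows that $F$ fits the coloring, a contradiction.
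\end{proof}

\subsubsection*{B: The random graph.}
We condition on a small part of the edited graph so that its edges become nearly independent. This is an entropy increment argument of the kind used by Tao~\cite{Tao}. We write $\ent$ for entropy, $I$ for mutual information and $\mathrm{KL}$ for relative entropy, all with natural logarithms.

Let $G\sim G(n,p)$, and choose $G'$ uniformly among the members of $\HH$ on $V(G)$ that are nearest to $G$. Let $X_e$ and $Y_e$ be the edge indicators of $G$ and $G'$. Their joint law is invariant under vertex permutations. In particular, $\E\,\dist(G,\HH)=\binom n2\Pr(X_e\ne Y_e)$ for every pair $e$.

Put $m=\lfloor n^{1/8}\rfloor$. Let $a_s$ be the entropy of $Y_e$ conditional on the $Y$-values of all other pairs in a fixed $(s+2)$-set containing $e$. The sequence $a_s$ is nonincreasing and lies in $[0,1]$. So some $s\le m^5$ satisfies $a_s-a_{s+m}\le m^{-4}$.

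Fix disjoint vertex sets $S$ and $W$ of sizes $s$ and $m$. Let $Z$ be the list of $Y$-values of the pairs in $S\cup W$ that meet $S$. For a pair $e\subseteq W$, put $y_e=\Pr(Y_e=1\mid Z)$. Let $P$ be the conditional law of $G'[W]$ given $Z$, and let $Q$ be the law with independent edges of probabilities $y_e$.

We have $\ent(Y_e\mid Z)\le a_s$, while the chain rule gives $\ent(G'[W]\mid Z)\ge\binom m2a_{s+m-2}$. Therefore
$$ \E\,\mathrm{KL}(P\|Q)=\sum_{e\subseteq W}\ent(Y_e\mid Z)-\ent(G'[W]\mid Z)\le m^{-2}. $$
Since $P$ is supported on $\HH$, we have $\mathrm{KL}(P\|Q)\ge-\log Q(\HH)\ge1-Q(\HH)$. Hence
\begin{equation}\label{eq:KL}
\E\big[1-Q(\HH)\big]\le m^{-2}.
\end{equation}

Put $\eta=m^{-1/h^2}$, which is less than $1/2$ for large $n$. Color $e\subseteq W$ white if $y_e<\eta$, black if $y_e>1-\eta$, and gray otherwise. If a member of $\F$ fits this coloring, then $1-Q(\HH)\ge\eta^{\binom h2}\ge m^{-1/2}$. By~\eqref{eq:KL}, this has probability at most $m^{-3/2}$. So, by Lemma~\ref{lem:ES}, the expected average weight is at least $\ed_\HH(p)-2m^{-\gamma}$. In each of the three cases, $|y_e-p|$ is at least the weight of $e$ minus $\eta$. Since $\eta\le m^{-\gamma}$, symmetry gives
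\begin{equation}\label{eq:weight}
\E|y_e-p|\ge\ed_\HH(p)-3m^{-\gamma}.
\end{equation}

Next we show that $Z$ reveals little about $X_e$. Let $Z^+$ be the list of $Y$-values of all pairs that meet $S$. The variables $X_e$ are independent, so
$$ \sum_{e\cap S=\emptyset}I(X_e;Z^+)\le\ent(Z^+)\le sn. $$
The terms on the left are equal, and $Z^+$ determines $Z$. Thus $I(X_e;Z)=O(s/n)=O(m^{-3})$ for $e\subseteq W$. Pinsker's inequality gives $\E|\Pr(X_e=1\mid Z)-p|=O(m^{-3/2})$. Together with~\eqref{eq:weight}, this yields
$$ \Pr(X_e\ne Y_e)\ge\E\big|y_e-\Pr(X_e=1\mid Z)\big|\ge\ed_\HH(p)-O(m^{-\gamma}). $$
With $c=(8h)^{-h-2}\le\gamma/8$, we conclude that
$$ \E\,\dist(G,\HH)\ge\ed_\HH(p)\binom n2-O(n^{2-c}). $$

Changing one edge changes the distance by at most $1$. So, by Azuma's inequality, $\dist(G,\HH)$ is within $n^{3/2}$ of its mean with probability tending to $1$. We can also couple $G$ with $G(n,p\binom n2)$ so that they differ in at most $n^{3/2}$ pairs with probability tending to $1$. This proves the lower bounds for both random graphs, and hence for $\dist(n,p,\HH)$. The upper bounds follow from~\eqref{eq:upper} and the same coupling. This proves (a).

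\subsubsection*{C: Reduction to a finite family.}
Let $p\le1/2$ be as in (b). If $\ed_{\HH_k}(p)<\ed_\HH(p)$ for every $k$, choose $K_k\in\K(\HH_k)$ with $g_{K_k}(p)<\ed_\HH(p)$. Proposition~\ref{prop:replace} then gives $K\in\K(\HH)$ with $g_K(p)<\ed_\HH(p)$, which is impossible.

So $\ed_{\HH_k}(p)=\ed_\HH(p)$ for some $k$. Since $\dist(G,\HH)\ge\dist(G,\HH_k)$ for every $G$, the lower bounds follow from (a). The upper bounds follow as before. This proves (b).

\subsubsection*{D: Slow convergence.}
The construction is related to the non-jumping multigraph densities of R\"odl and Sidorenko~\cite{RS}; see also~\cite{HLR}.

Let $p<1/2$ be as in (c), and put $\theta=\theta(p)$. By Theorem~\ref{thm:spec}(b), there are $\theta$-minimal graphs $B_1,B_2,\ldots$ of increasing order. Their maximum degrees are at most $\Delta=\lfloor\theta^2\rfloor+1$, because $\rho(K_{1,\Delta})>\theta$. By~\eqref{eq:sign}, $g_{K[B_j]}(p)<p$. Choose $n_1<n_2<\cdots$ so that
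$$ g_{K[B_j]}(p)\binom{n_j}2+1\le\big(p-\varepsilon(n_j)\big)\binom{n_j}2. $$
Let $\HH$ consist of the graphs $F$ that satisfy one of the following:
\begin{itemize}
\item $F\arrows K[B']$ for some $B'$ with $\rho(B')\le\theta$;
\item $F\arrows K[B_j]$ and $|V(F)|\le n_j$, for some $j$.
\end{itemize}
This property is hereditary, and~\eqref{eq:upper} gives $\dist(n_j,p,\HH)\le(p-\varepsilon(n_j))\binom{n_j}2$.

It remains to show that $\ed_\HH(p)\ge p$. By Lemmas~\ref{lem:core} and~\ref{lem:generic}(a), a $p$-core member of $\K(\HH)$ is either a single white vertex, which has value $p$, or a CRG $K[B]$. In the second case, choose $j_0$ with $|V(B_{j_0})|>|V(B)|$, and take $F_B$ with more than $n_{j_0}$ vertices. Since $F_B\in\HH$, Lemma~\ref{lem:generic}(b) shows that $B$ is a subgraph of a graph of spectral radius at most $\theta$, or a proper subgraph of some $B_j$. Either way $\rho(B)\le\theta$, so $g_{K[B]}(p)\ge p$. This completes the proof of Theorem~\ref{thm:rate}. \hfill$\Box$

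\section{Proof of Theorem~\ref{thm:principal}}
Note that $\theta(1/8)=6$. We first find a class with finitely many forbidden subgraphs whose spectral radii approach $6$ without reaching it. We then encode the forbidden subgraphs in a single graph and apply Lemma~\ref{lem:criterion}.

\subsection{A supremum that is not attained}
We use Berger's theorem~\cite{Berger} that some finite set of Wang tiles admits a tiling of $\mathbb Z^2$ but no periodic tiling. Wang tiles have been encoded by local conditions on graphs before, for example by Cs\'oka~\cite{Csoka}.

\begin{lemma}\label{lem:tiles}
There is a finite family $\BB$ of graphs, including $K_3$ and $K_{1,7}$, such that the class $\CC$ of graphs with no subgraph in $\BB$ satisfies $\sup_{B\in\CC}\rho(B)=6$, while $\rho(B)<6$ for every $B\in\CC$.
\end{lemma}

\begin{proof}
Fix a tiling by such a tile set. Label the point $(i,j)$ by its tile and by the residues of $i$ and $j$ modulo $3$. For each label $\ell$, choose a Hamiltonian $6$-regular bipartite graph $Z_\ell$, with different orders for different labels. Let $z$ be the largest of these orders.

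Start with the square grid on $\mathbb Z^2$. For each grid point $v$, with label $\ell$, take a new copy of $Z_\ell$, delete one edge, and join both ends of that edge to $v$. The resulting infinite graph $\Gamma$ is $6$-regular and triangle-free. Let $\BB$ consist of the connected graphs on at most $7^{2z+5}$ vertices that are not isomorphic to subgraphs of $\Gamma$. The graph formed by an $n\times n$ box of the grid and its attached copies lies in $\CC$, and its average degree tends to $6$. Since members of $\CC$ have maximum degree at most $6$, the supremum is $6$.

If it were attained, then $\CC$ would contain a finite connected $6$-regular graph $B$. Every ball of radius $2z+5$ in $B$ embeds in $\Gamma$. As both graphs are $6$-regular, every ball of radius $2z+4$ in $B$ is isomorphic, as a rooted graph, to a ball of that radius in $\Gamma$.

Say that a vertex of $B$ or $\Gamma$ \emph{carries} the label $\ell$ if its deletion leaves a component of order $|V(Z_\ell)|$. This depends only on the ball of radius $z+1$ around the vertex. In $\Gamma$, each grid point carries exactly its own label, and no other vertex carries a label. Every vertex of $\Gamma$ is within distance $z$ of a grid point.

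It follows that some vertex of $B$ carries a label. Moreover, each labeled vertex $v$ of $B$, with residues $(i,j)$, has exactly four labeled neighbors, with residues $(i\pm1,j)$ and $(i,j\pm1)$. Let $\sigma(v)$ and $\tau(v)$ be the neighbors with residues $(i+1,j)$ and $(i,j+1)$. Comparing with $\Gamma$, we see that $\sigma$ and $\tau$ are commuting permutations of the labeled vertices. We also see that the tiles of $\sigma(v)$ and $\tau(v)$ match the tile of $v$ on the right and on top, respectively. Fix $v$ and place the tile of $\sigma^i\tau^j(v)$ at $(i,j)$. Since $B$ is finite, this is a periodic tiling, a contradiction.
\end{proof}

\subsection{Encoding several graphs in one}
In the next lemma and afterwards, the classes of a partition may be empty.

\begin{lemma}\label{lem:select}
Let $F_1,\ldots,F_k$ be graphs, each with at least one vertex, and let $t\ge1$. There are a graph $G$ and an integer $q$ such that:
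\begin{enumerate}
\item[(i)] For each $i$, the set $V(G)$ can be partitioned into $q$ cocliques and a set inducing $F_i$.
\item[(ii)] If $V(G)$ is partitioned into $s\le q$ cocliques and a set $X$ with no induced $K_{1,t}$, then $s=q$ and $G[X]$ contains an induced copy of some $F_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $u=t+k(k+1)+\max_i|V(F_i)|$. Let $q$ be a large prime and let $V(G)=\mathbb F_q^2$. Choose disjoint subsets $S_1,\ldots,S_k$ of one vertical line, with $|S_i|=|V(F_i)|$. For $1\le i\le k$, a \emph{block of slope $i$} is a line of slope $i$ with any point of $S_i$ removed. The $q$ blocks of slope $i$ partition $V(G)\setminus S_i$, and distinct blocks share at most one point.

Make each block a coclique, place a copy of $F_i$ on $S_i$, and join all remaining pairs. No block contains two points of a vertical line, so these instructions are consistent. Property (i) is immediate.

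A vertex outside a block has at most $k+1$ nonneighbors in it. Hence a coclique with at least $k+2$ points in a block lies inside that block. Any other coclique has at most $k(k+1)+\max_i|S_i|$ vertices, as we see by counting the nonneighbors of one of its vertices. Call a coclique \emph{large} if it has more than $u$ vertices. Then every large coclique lies in a block.

\medskip\noindent\emph{Claim.} Suppose that $V(G)$ is partitioned into at most $q+1$ cocliques and a set $Y$ with at most $u$ points in each block. Then, for some $i$, every block of slope $i$ contains one of the large cocliques of the partition.

\medskip
Indeed, $Y$ and the cocliques that are not large together cover at most $2u(q+1)$ points. So there are at least $q-3u$ large cocliques and at most $3u+1$ others. For some $i$, at least $(q-3u)/k$ of the large cocliques lie in blocks of slope $i$. Suppose that a block $L$ of slope $i$ contains none of them. Then they all miss $L$, and every other large coclique meets $L$ at most once. Thus
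$$ q-1\le|L|\le u+(3u+1)u+q+1-\frac{q-3u}k, $$
which is false for large $q$. This proves the claim.

Now consider a partition as in (ii). If $X$ has at most $u$ points in each block, apply the claim with $Y=X$. It gives $q$ cocliques that avoid $S_i$. So $s=q$ and $S_i\subseteq X$.

Otherwise $X$ has more than $u\ge t+k+1$ points in some block $L$. A vertex of $X\setminus L$ would be the center of an induced $K_{1,t}$ in $X$. So $X\subseteq L$, and $X$ is a coclique. Apply the claim to all $s+1$ cocliques, with $Y=\emptyset$. Then $q$ of them avoid $S_i$, so $s=q$ and $S_i$ lies in the remaining one. Hence $F_i$ is edgeless, and $G[X]$ contains an induced copy of it because $|X|>u$.
\end{proof}

\subsection{The graph $H$}
Take $\BB$ and $\CC$ from Lemma~\ref{lem:tiles}. For $B\in\BB$, take $F_B$ from Lemma~\ref{lem:generic} with $\Delta=6$. Apply Lemma~\ref{lem:select} twice, with $t=8$:
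\begin{itemize}
\item the list consisting of $K_{1,8}$ and all $F_B$, for $B\in\BB$, gives $G_0$ and $q_0$;
\item the list consisting of $E_8$ and $F_{K_3}$ gives $G_1$ and $q_1$.
\end{itemize}
Every graph in the first list has an edge. So Lemma~\ref{lem:select}(ii), with $X$ a coclique, shows that $\chi(G_0)\ge q_0+2$. With $X=\emptyset$, it shows that $\chi(G_1)\ge q_1+1$. Equality holds in both cases by Lemma~\ref{lem:select}(i), applied to $K_{1,8}$ and $E_8$.

Let $b=\max\{|V(G_0)|,|V(G_1)|\}$. Define $H$ to be the complete join of $G_0$ and $b$ copies of $G_1$, and put
$$ r=q_0+b(q_1+1). $$
A union of cliques from different factors is a clique, and $F_{K_3}$ is a union of three cliques. So $V(H)$ has each of the following partitions:
\begin{enumerate}
\item[(P1)] into $r$ cocliques and a set inducing any prescribed graph of the first list;
\item[(P2)] into $b$ cliques;
\item[(P3)] into $3$ cliques and $q_0+2+bq_1=r+2-b$ cocliques.
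\end{enumerate}
We verify the conditions of Lemma~\ref{lem:criterion} for $\forb(H)$ and $p_0=1/8$.

\subsubsection{Condition (i)}
By Lemma~\ref{lem:tiles}, it suffices to show that $H\not\arrows K[r,B']$ for every $B'\in\CC$. Suppose otherwise. Then $V(H)$ is partitioned into $r$ cocliques and a set $X$ with $H[X]\arrows K[B']$. By Lemma~\ref{lem:generic}, $H[X]$ contains no induced copy of a graph in the first list.

Each coclique lies in one factor of the join. By Lemma~\ref{lem:select}(ii), the factor $G_0$ uses at least $q_0+1$ of them. So some copy of $G_1$ uses at most $q_1$. By the same lemma, this copy uses exactly $q_1$, and its intersection with $X$ contains an induced $E_8$ or $F_{K_3}$. The latter is in the first list, so it must be $E_8$.

Since $H[X]$ has no induced $K_{1,8}$, the set $X$ meets no other factor. The number of cocliques is therefore at least
$$ (q_0+2)+q_1+(b-1)(q_1+1)=r+1, $$
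a contradiction.

\subsubsection{Condition (ii)}
Let $K=K[a,B]$ be different from $K[r+1,\emptyset]$, and suppose that $p_0/g_K(p_0)\ge r+1$. We show that $H\arrows K$.
\begin{itemize}
\item If $a\ge r+1$, then $K$ has a vertex besides $r+1$ of its white vertices. Use (P1) with $K_{1,8}$. Send the $r$ cocliques and the set of leaves to these white vertices, and send the center to the additional vertex.

\item If $a=r$, then $\rho(B)\ge6$ by~\eqref{eq:join} and~\eqref{eq:sign}. So $B\notin\CC$, and $B$ contains some $B''\in\BB$. Then $F_{B''}\arrows K[B]$, and (P1) gives $H\arrows K$.

\item If $a=r+1-s$ with $s\ge2$, then the strict form of~\eqref{eq:join} gives $\omega(B)\ge s+1\ge3$. If $s+1\ge b$, use (P2). Otherwise $a\ge r+2-b$, and we use (P3).
\end{itemize}
Both conditions hold, and Theorem~\ref{thm:principal} follows. \hfill$\Box$

\section{Conclusions}
\subsection{Observations on the exceptional set}
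The exceptional sets in Theorems~\ref{thm:finite} and~\ref{thm:rate} differ only at $1/4$ and $3/4$. The reason is that $2$ is the only point of $\Lambda$ that is approached by spectral radii from below but not from above. Approach from below produces an accumulation point, while approach from above produces slow convergence.

Theorems~\ref{thm:finite} and~\ref{thm:principal} also address the question in~\cite{BM} about CRGs of bounded order. Such a bound exists for each property on every compact subset of $(0,1)\setminus\Sigma$. For the graph $H$ above, none exists on any neighborhood of $1/8$.

\subsection{Open questions}
\begin{itemize}
\item We have not determined the best exponent in Theorem~\ref{thm:rate}(a). It is $O(1/h)$. To see this, forbid all graphs on $2t$ vertices that contain $K_{t,t}$, and take $p=1$. The error is then $\mathrm{ex}(n,K_{t,t})=\Omega(n^{2-2/(t+1)})$. Is $1/h$ the correct order?

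\item The proof of Theorem~\ref{thm:finite} gives no explicit bound on the orders of the CRGs. How large must they be for $\forb(H)$ on a fixed closed subinterval of $(1/4,3/4)$?

\item Which points of $\Sigma$ are accumulation points of $\forb(H)$ for a single graph $H$? In particular, is $1/4$ such a point?
\end{itemize}

\begin{thebibliography}{99}
\bibitem{ABBM} N. Alon, J. Balogh, B. Bollob\'as and R. Morris, The structure of almost all graphs in a hereditary property, \emph{J. Combin. Theory Ser. B} \textbf{101} (2011), 85--110.

\bibitem{AS} N. Alon and U. Stav, What is the furthest graph from a hereditary property?, \emph{Random Structures Algorithms} \textbf{33} (2008), 87--104.

\bibitem{AKM} M. Axenovich, A. K\'ezdy and R. Martin, On the editing distance of graphs, \emph{J. Graph Theory} \textbf{58} (2008), 123--138.

\bibitem{BDKS} I. Balla, F. Dr\"axler, P. Keevash and B. Sudakov, Equiangular lines and spherical codes in Euclidean space, \emph{Invent. Math.} \textbf{211} (2018), 179--212.

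\bibitem{BM} J. Balogh and R. Martin, Edit distance and its computation, \emph{Electron. J. Combin.} \textbf{15} (2008), R20; arXiv:1605.05747.

\bibitem{Berger} R. Berger, The undecidability of the domino problem, \emph{Mem. Amer. Math. Soc.} \textbf{66} (1966).

\bibitem{CLMZ} A. Clifton, H. Liu, L. Mattos and M. Zheng, Subgraphs of random graphs in hereditary families, arXiv:2405.09486.

\bibitem{CMM} C. Cox, R. R. Martin and D. McGinnis, Accumulation points of the edit distance function, arXiv:2107.06706.

\bibitem{Csoka} E. Cs\'oka, An undecidability result on limits of sparse graphs, arXiv:1108.4995.

\bibitem{FNP} J. Fox, R. Nenadov and H. T. Pham, The largest subgraph without a forbidden induced subgraph, preprint (2024).

\bibitem{FS} J. Fox and B. Sudakov, Dependent random choice, \emph{Random Structures Algorithms} \textbf{38} (2011), 68--99.

\bibitem{Hoffman} A. J. Hoffman, On limit points of spectral radii of non-negative symmetric integral matrices, in \emph{Graph Theory and Applications}, Lecture Notes in Math. \textbf{303}, Springer, 1972, 165--172.

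\bibitem{HLR} P. Horn, S. La Fleur and V. R\"odl, Jumps and nonjumps in multigraphs, \emph{SIAM J. Discrete Math.} \textbf{27} (2013).

\bibitem{JP} Z. Jiang and A. Polyanskii, Forbidden subgraphs for graphs of bounded spectral radius, with applications to equiangular lines, \emph{Israel J. Math.} \textbf{236} (2020), 393--421; arXiv:1708.02317.

\bibitem{MT} E. Marchant and A. Thomason, Extremal graphs and multigraphs with two weighted colours, in \emph{Fete of Combinatorics and Computer Science}, Bolyai Soc. Math. Stud. \textbf{20}, 2010, 239--286.

\bibitem{Msurvey} R. R. Martin, The edit distance in graphs: methods, results, and generalizations, in \emph{Recent Trends in Combinatorics}, Springer, 2016, 31--62.

\bibitem{MR} R. R. Martin and A. W. N. Riasanovsky, On the edit distance function of the random graph, arXiv:2007.08409.

\bibitem{MS} T. S. Motzkin and E. G. Straus, Maxima for graphs and a new proof of a theorem of Tur\'an, \emph{Canad. J. Math.} \textbf{17} (1965), 533--540.

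\bibitem{RS} V. R\"odl and A. Sidorenko, On the jumping constant conjecture for multigraphs, \emph{J. Combin. Theory Ser. A} \textbf{69} (1995), 347--357.

\bibitem{Shearer} J. B. Shearer, On the distribution of the maximum eigenvalue of graphs, \emph{Linear Algebra Appl.} \textbf{114/115} (1989), 17--20.

\bibitem{Sid} A. Sidorenko, Boundedness of optimal matrices in extremal multigraph and digraph problems, \emph{Combinatorica} \textbf{13} (1993), 109--120.

\bibitem{Tao} T. Tao, Szemer\'edi's regularity lemma revisited, \emph{Contrib. Discrete Math.} \textbf{1} (2006), 8--28.
\end{thebibliography}

\end{document}
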